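\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Loop corrections with guaranteed accuracy by compressed message passing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The loopy interactions of an Ising model can be carried along a tree by messages, at a cost exponential in the number of spins that interact across an edge of the tree. We show how to compress these messages with a controlled relative error for every boundary condition. For arbitrary couplings and fields, at any temperature, this gives a deterministic algorithm whose upper and lower bounds on the total free energy differ by $\epsilon$, in time $e^{O(w)}\mathrm{poly}(N/\epsilon)$. The width $w$ is obtained from the singular values of the rescaled couplings across the edges of the tree. It is small for interactions of small treewidth, of low rank, of small cut norm, and for sums of the three. For every coupling matrix and every tree, we prove that the exponent is optimal up to a squared logarithm among representations by nonnegative messages.
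\end{abstract}

\maketitle

\section{Introduction}

The free energy of a spin system is NP-hard to approximate in general \cite{SS}, so an algorithm with a guaranteed error must use some structure of the interactions. The simplest structure is a tree, where belief propagation (BP) is exact \cite{MM}. It is natural to ask how far one can move away from a tree before the guarantee is lost, and how this distance should be measured.

The classical answer is the treewidth, which sets the cost of the junction tree method \cite{LS}. Generalized BP \cite{YFW} and the loop series \cite{CC} give cheaper corrections, and cluster expansions around BP converge when the loop contributions decay fast enough \cite{MZ}. Tree-reweighted bounds \cite{WJW,CS} and convex hierarchies \cite{JKR} apply more widely, but at polynomial cost their guaranteed error grows with the system.

Ramezanpour \cite{R} mapped the Ising model exactly onto a spanning tree, whose edges carry the effective fields of the loopy interactions. The cost is exponential in the number $Y_{max}$ of spins that send such fields through one node. When this is too large, Ref.~\cite{R} keeps some of the interactions exactly and treats the rest by mean field or by a convex combination. This gives upper and lower bounds, with no control of the gap between them. That work asks for better lower bounds and for a method that handles all loopy interactions alike.

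Arbitrary accuracy at large treewidth has since been reached in several special cases, in addition to the older case of ferromagnets with consistent fields \cite{JS}. Koehler, Lee and Risteski \cite{KLR} give a randomized polynomial algorithm when all but a few eigenvalues of the coupling matrix lie in an interval of length one, with a cost exponential in the size of the negative outliers. Achutha \textit{et al.}~\cite{AKKK} treat chains, including quantum ones, with a bounded interaction across each cut. Their time is $e^{O(\ln^3(N/\epsilon))}$ at fixed temperature, or $e^{\tilde O(\ln^2(N/\epsilon))}$ for two-body power laws.

The present paper starts from the fact that a message need not distinguish all the effective fields that cross an edge. It is enough to sort them into coarse cells and to keep a few reweighted representatives of each cell. We obtain two results. First, the gap between the free energy bounds can be made equal to any $\epsilon$ in time $e^{O(w)}\mathrm{poly}(N/\epsilon)$, for a width $w$ defined below. This width is at most $Y_{max}+1$ on the tree of Ref.~\cite{R}, and at most the treewidth plus one on a tree decomposition, but it can be bounded even on a complete graph. Second, for every coupling matrix, $w$ is within a squared logarithm of the smallest exponent that any nonnegative representation on the same tree can have.

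Several ingredients are borrowed. Measuring a tree by a function of its cuts is standard in the theory of graph widths \cite{OS,V}. Covering numbers of effective fields control the mean-field approximation \cite{CD}. Messages have been represented by particles \cite{IM} and by vectors in a kernel space \cite{SGBLG}. Our selection rule is the greedy approximation of Maurey and Jones \cite{J}, known as kernel herding and used in particle filters \cite{LLB}, combined with importance weights as in coreset constructions \cite{LaS}. Deterministic compression of sums of products has also been used recently for counting on graphs of unbounded degree \cite{YZ}. To our knowledge, the width, the resulting guarantee and its converse are new.

We first define the width and construct the algorithm. We then prove the converse, and finally apply the results to mixed and long-range interactions.

\section{The width of the loopy interactions}

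Consider $N\ge2$ spins $s_i=\pm1$, $i\in V$, with $H=-\sum_iB_is_i-\sum_{i<j}J_{ij}s_is_j$. The temperature is absorbed in the real parameters $B_i$ and $J_{ij}=J_{ji}$, and $F=-\ln Z$ with $Z=\sum_se^{-H}$.

Let $\mathsf T$ be a rooted binary tree whose leaves are the spins. Section~\ref{s:ex} explains how a spanning tree defines one. We identify a node with the set $A$ of spins below it. The interactions across the edge above $A$ form the matrix $M_A=(J_{ij})_{i\in A,j\notin A}$. The exact message on this edge is the cavity partition function
\begin{equation}\label{cav}
Z_A(\tau)=\sum_{\sigma\in\{\pm1\}^A}e^{-H_A(\sigma)+\sigma^TM_A\tau},
\end{equation}
where $H_A$ contains the terms inside $A$ and $\tau$ is the configuration outside $A$.

For a real matrix $M$, give positive weights $a_i$ to the rows and $b_j$ to the columns, and let $D_a,D_b$ be the corresponding diagonal matrices. Let $\lambda_1\ge\lambda_2\ge\dots$ be the singular values of $\hat M=D_a^{-1/2}MD_b^{-1/2}$. With $\ln_+x=\max(0,\ln x)$, define
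\begin{equation}\label{om}
\omega(M)=\inf_{a,b}\Big[\tfrac12\sum_ia_i+\tfrac12\sum_jb_j+\Phi(a,b)\Big],\qquad \Phi=\sum_l\ln_+\lambda_l .
\end{equation}
The weights will set the size of the cells, and $e^\Phi$ will bound their number.

One may also specify, for each $A$, a set $X_A\subseteq V$ of spins to be treated exactly. These sets may be empty. Let $M_A^0$ be $M_A$ with the rows and columns in $X_A$ set to zero. The width is
\begin{equation}\label{w}
w=\max_{A\ne V}\big[\,|X_A|+\omega(M_A^0)\,\big].
\end{equation}

We need three properties of $\omega$. The first is subadditivity,
\begin{equation}\label{sub}
\omega(M_1+M_2)\le\omega(M_1)+\omega(M_2).
\end{equation}
Given weights $(a',b')$ for $M_1$ and $(a'',b'')$ for $M_2$, use $a=a'+a''$ and $b=b'+b''$ for the sum. Then $\hat M=C_a(\hat M_1\oplus\hat M_2)C_b^T$, where $C_a=D_a^{-1/2}(D_{a'}^{1/2},D_{a''}^{1/2})$ obeys $C_aC_a^T=I$, and likewise for $C_b$. Each singular value of $\hat M$ is thus at most the corresponding one of $\hat M_1\oplus\hat M_2$, which proves Eq.~(\ref{sub}). Similarly, setting rows or columns to zero cannot increase $\omega$. Zero rows and columns cost nothing, since their weights can tend to zero.

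The second property involves the cut norm $\|M\|=\max_{\sigma,\tau}\sigma^TM\tau$, where the maximum is over sign vectors. Grothendieck's theorem \cite{P} provides probability vectors $p,q$ such that
\[
|x^TMy|\le K_G\|M\|\Big(\sum_ip_ix_i^2\Big)^{1/2}\Big(\sum_jq_jy_j^2\Big)^{1/2}
\]
for all real $x,y$, with $K_G<2$. Replacing $K_G$ by $2$, we may take $p,q$ strictly positive. The weights $a=rp$, $b=rq$ then give $\lambda_1\le2\|M\|/r$ for any $r>0$. The choices $r=2\|M\|$ and $r=k$ yield
\begin{equation}\label{cut}
\omega(M)\le2\|M\|,\qquad \omega(M)\le k+k\ln_+\frac{2\|M\|}{k}\quad\text{if }\mathrm{rank}\,M\le k .
\end{equation}

The third property is that Eq.~(\ref{om}) is a convex program. The variational formula for a product of singular values reads
\[
\ln(\lambda_1\cdots\lambda_k)=\sup_{U,W}\big[\ln|\det U^TMW|-\tfrac12\ln\det U^TD_aU-\tfrac12\ln\det W^TD_bW\big],
\]
where $U$ and $W$ have $k$ independent columns. The right side is convex and nonincreasing in $(a,b)$. So is $\Phi$, which is its maximum over $k\ge0$.

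Adding $1/N$ to every weight raises the objective by at most $1/2$. Hence its minimum over the box $1/N\le a_i,b_j\le2f_1+2$ is at most $\omega+1$, where $f_1$ is the objective at unit weights. On this box the objective is Lipschitz with constant $\mathrm{poly}(N)$. The ellipsoid method \cite{GLS} therefore finds weights of value at most $\omega+2$ in polynomial time. Finally, the rescaling $(a,b)\to(ca,b/c)$ leaves $\Phi$ unchanged, and making the two sums equal cannot raise the objective. We may thus assume that
\begin{equation}\label{rho}
\sum_ia_i=\sum_jb_j=\rho,\qquad \rho+\Phi\le\omega+2 .
\end{equation}

\section{Compressing the messages}\label{s:alg}

A message from $A$ will be a list of configurations $\sigma\in\{\pm1\}^A$ with positive weights $p_\sigma$. It represents the function
\begin{equation}\label{list}
\tilde Z_A(\tau)=\sum_\sigma p_\sigma e^{\sigma^TM_A\tau}.
\end{equation}
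We show that any list can be replaced by one of length $O(e^{24w}/\delta^2)$, changing $\tilde Z_A(\tau)$ by a factor in $[1-\delta,1+\delta]$ for all $\tau$ simultaneously. Here $0<\delta<1$.

Take weights satisfying Eq.~(\ref{rho}) for the matrix $M_A^0$, and put
\[
u(\sigma)=\hat M^TD_a^{1/2}\sigma,\qquad v(\tau)=D_b^{1/2}\tau .
\]
Then $\sigma^TM_A^0\tau=u\cdot v$, and $|D_a^{1/2}\sigma|=|v|=\sqrt\rho$ in the Euclidean norm. The vector $u$ is the rescaled effective field that $\sigma$ exerts outside $A$.

Go through the list, and declare $u(\sigma)$ a center if its distance from all previous centers exceeds $6\sqrt\rho$. Assign each entry to a center within distance $6\sqrt\rho$. There are at most $e^\Phi$ centers, for the following reason. Let $\Pi$ project onto the right singular vectors of $\hat M$ with $\lambda_l>2$. Then $|(I-\Pi)u|\le2\sqrt\rho$, so two distinct centers satisfy
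\[
|\Pi(u-u')|^2>36\rho-16\rho>16\rho .
\]
If $\Pi=0$ there is only one center. Otherwise the projected centers lie in the ellipsoid $\mathcal E$ with semiaxes $\lambda_l\sqrt\rho>2\sqrt\rho$. The balls of radius $2\sqrt\rho$ around them, in the range of $\Pi$, are disjoint and lie in $2\mathcal E$. Comparing volumes bounds their number by $\prod_{\lambda_l>2}\lambda_l\le e^\Phi$.

A cell consists of the entries with a given center $u_0$ and given values of the spins in $X_A\cap A$. All terms in Eq.~(\ref{list}) are positive, so it suffices to achieve relative error $\delta$ in each cell.

Fix a cell. Let $Y=X_A\setminus A$, and let $\eta$ be the restriction of $\tau$ to $Y$. Define a probability vector on the cell by
\[
p_\sigma^\eta\propto p_\sigma\exp\Big(\sum_{i\in A\setminus X_A}\sum_{j\in Y}J_{ij}\sigma_i\eta_j\Big).
\]
Put $x_\sigma=(u(\sigma)-u_0)/\sqrt6$ and $y=\sqrt6\,v(\tau)$, so that $|x_\sigma|^2\le6\rho$ and $|y|^2=6\rho$. The contribution of the cell to Eq.~(\ref{list}) is
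\begin{equation}\label{cell}
C(\tau)\sum_\sigma p_\sigma^\eta e^{x_\sigma\cdot y}\ \ge\ C(\tau)e^{-6\rho}.
\end{equation}
The factor $C(\tau)>0$ collects $e^{u_0\cdot v}$, the interactions of the spins in $X_A\cap A$ with $\tau$, and the normalization of $p^\eta$.

The exponential in Eq.~(\ref{cell}) is a scalar product: $e^{x\cdot y}=\langle\phi(x),\phi(y)\rangle$ with $\phi(x)=\bigoplus_{r\ge0}x^{\otimes r}/\sqrt{r!}$. Both $\phi(x_\sigma)$ and $\phi(y)$ have norm at most $e^{3\rho}$. To handle all values of $\eta$ together, define
\[
q_\sigma=2^{-|Y|}\sum_\eta p_\sigma^\eta,\qquad
\Psi_\sigma=\bigoplus_\eta\frac{p_\sigma^\eta}{q_\sigma}\,\phi(x_\sigma),\qquad
\bar\Psi=\sum_\sigma q_\sigma\Psi_\sigma .
\]
Then $q$ is a probability vector and $|\Psi_\sigma|\le R\equiv2^{|Y|}e^{3\rho}$.

Now select entries $\sigma^1,\dots,\sigma^n$ of the cell, with repetitions allowed. At step $j$, choose $\sigma^j$ to minimize the norm of $S_j=\sum_{i\le j}(\Psi_{\sigma^i}-\bar\Psi)$. The minimum is at most the average over $q$, in which the cross term vanishes:
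\[
|S_j|^2\le\sum_\sigma q_\sigma|S_{j-1}+\Psi_\sigma-\bar\Psi|^2\le|S_{j-1}|^2+R^2 .
\]
Hence $|S_n|\le R\sqrt n$. The selection needs only scalar products of the $\Psi_\sigma$, which are explicit in terms of $e^{x_\sigma\cdot x_{\sigma'}}$.

An entry selected $n_\sigma$ times receives the new weight
\begin{equation}
p'_\sigma=\frac{n_\sigma}{nq_\sigma}\,p_\sigma ,
\end{equation}
and entries never selected are dropped. The resulting change in the contribution of the cell is $C(\tau)/n$ times the scalar product of $\phi(y)$ with the block $\eta$ of $S_n$. Its absolute value is at most $C(\tau)Re^{3\rho}/\sqrt n$. By Eq.~(\ref{cell}), the relative error is at most $2^{|Y|}e^{12\rho}/\sqrt n$, which is at most $\delta$ for
\[
n=\lceil4^{|Y|}e^{24\rho}/\delta^2\rceil .
\]
There are at most $2^{|X_A\cap A|}e^\Phi$ cells. By Eqs.~(\ref{w}) and (\ref{rho}), the new list has length $O(e^{24w}/\delta^2)$, as claimed. The cost is polynomial in this bound, in $N$, and in the length of the old list.

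The algorithm runs from the leaves to the root. Leaf $i$ sends its two states with weights $e^{\pm B_i}$, which is exact. A node $A$ with children $A'$ and $A''$ forms all pairs $(\sigma',\sigma'')$ from their lists, with weights
\begin{equation}\label{merge}
p_{\sigma'}\,p_{\sigma''}\exp\Big(\sum_{i\in A',\,j\in A''}J_{ij}\sigma'_i\sigma''_j\Big).
\end{equation}
It then compresses this list, unless it is the root. The root returns the sum $\tilde Z$ of its weights.

Suppose that the two incoming messages equal the exact ones, Eq.~(\ref{cav}), within factors $e^{\pm\epsilon'}$ and $e^{\pm\epsilon''}$ for all boundary conditions. In the function represented by Eq.~(\ref{merge}), fix $(\sigma'',\tau)$. The sum over the first list is $\tilde Z_{A'}(\sigma'',\tau)$, and we can replace it by the exact sum over $\sigma'$ at the cost of a factor $e^{\pm\epsilon'}$. Then fix $(\sigma',\tau)$ and do the same for the second list. The merged message is therefore exact within $e^{\pm(\epsilon'+\epsilon'')}$.

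Thus the errors in the logarithm only add. For $\delta=\epsilon/(4N)$, each of the fewer than $N$ compressions contributes at most $2\delta$, and $|\ln\tilde Z-\ln Z|\le\epsilon/2$. Setting $F_\pm=-\ln\tilde Z\pm\epsilon/2$, we have proved the following.

\medskip\noindent
\textbf{Theorem 1.} \textit{Given any fields and couplings, a tree $\mathsf T$ with sets $X_A$, and $0<\epsilon\le1$, the above deterministic algorithm returns bounds}
\begin{equation}\label{main}
F_-\le F\le F_+,\qquad F_+-F_-=\epsilon .
\end{equation}
\textit{After a preprocessing step polynomial in the input size, it uses $e^{O(w)}\mathrm{poly}(N/\epsilon)$ arithmetic operations, counting $\exp$ and $\ln$ as operations.}
\medskip

Note that $\epsilon$ is the error in the total free energy, and that no decay of correlations is assumed. A spin can be fixed by keeping one entry at its leaf. The ratio of two runs then gives the probability of any partial configuration within a factor $e^{\pm\epsilon}$.

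\section{A lower bound on the size of the messages}

Could a different representation on the same tree be much smaller? Suppose that $e^{-H}$ is reproduced at every configuration, within a factor $K$, by a model on $\mathsf T$ with nonnegative factors and an auxiliary variable of at most $\chi$ states on each edge. Cut the edge above $A$, and absorb the energies of the two sides in the factors. For $M=M_A$ this gives
\begin{equation}\label{rep}
K^{-1}e^{\sigma^TM\tau}\le\sum_{c=1}^\chi f_c(\sigma)g_c(\tau)\le Ke^{\sigma^TM\tau},\qquad f_c,g_c\ge0 .
\end{equation}
The mapping of Ref.~\cite{R} and the junction tree give such representations with $K=1$. Rounding the effective fields, or dropping weak couplings, gives representations with $K>1$. Let $\kappa(M)$ be the infimum of $\ln(2\chi K)$ over all representations (\ref{rep}).

\medskip\noindent
\textbf{Theorem 2.} \textit{There is an absolute constant $C$ such that every real matrix $M$, with $N$ rows and columns in total, satisfies}
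\begin{equation}\label{opt}
\tfrac16\big[\kappa(M)-\ln2\big]\le\omega(M)\le C\,\kappa(M)\ln^2(N+\|M\|).
\end{equation}

For the first inequality, take any weights with equal sums $\rho$. Apply the construction of centers in Sec.~\ref{s:alg} to all $\sigma$, with no exact spins. Replacing $u(\sigma)$ by its center changes $u\cdot v$ by at most $6\rho$. This is a representation with $\chi\le e^\Phi$ and $K=e^{6\rho}$.

For the second inequality, fix a representation (\ref{rep}) and write $\kappa=\ln(2\chi K)$. The proof has four steps.

\textit{Large rectangles.} As in communication complexity \cite{Y}, we first find a large product set on which the interaction is almost trivial. For any distributions $P$ of $\sigma$ and $Q$ of $\tau$, we claim that there are sets $S,S'$ with $P(S),Q(S')\ge e^{-\kappa}$ and
\begin{equation}\label{rect}
|(\sigma-\sigma')^TM(\tau-\tau')|\le6\kappa\qquad(\sigma,\sigma'\in S;\ \tau,\tau'\in S').
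\end{equation}

Restrict the strictly positive matrix $\sum_cf_cg_c$ to the supports of $P$ and $Q$. By Sinkhorn's theorem \cite{Si}, its rows and columns can be rescaled to give a distribution $\mu$ with marginals $P$ and $Q$. Write $\mu=\sum_c\nu_cP_cQ_c$ with probability vectors $\nu$, $P_c$, $Q_c$. Let $\bar P=\chi^{-1}\sum_cP_c$ and $\bar Q=\chi^{-1}\sum_cQ_c$. Then $\mu\le\chi^2\bar P\bar Q$ everywhere.

Choose $c$ with $\nu_c\ge1/\chi$, and put $S=\{P_c\ge\bar P/2\}$ and $S'=\{Q_c\ge\bar Q/2\}$. The complement of $S$ has $P_c$-measure at most $1/2$. Hence $P(S)\ge\nu_cP_c(S)\ge1/(2\chi)$, and the same holds for $Q(S')$. On $S\times S'$ we also have $\mu\ge\bar P\bar Q/(4\chi)$. It follows that
\[
\Big|\ln\frac{\mu(\sigma,\tau)\mu(\sigma',\tau')}{\mu(\sigma,\tau')\mu(\sigma',\tau)}\Big|\le2\ln(4\chi^3).
\]
Row and column factors cancel in this ratio. By Eq.~(\ref{rep}), its logarithm is within $4\ln K$ of $(\sigma-\sigma')^TM(\tau-\tau')$. This proves Eq.~(\ref{rect}).

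\textit{Continuous spins.} Let $x$ and $y$ be random vectors with entries in $[-1,1]$. Expand them in binary digits, $x=\sum_{r\ge1}2^{-r}\sigma^{(r)}$ and $y=\sum_{r\ge1}2^{-r}\tau^{(r)}$, where the digits are sign vectors. Put $m=\lceil\log_2(2+\|M\|)\rceil$.

For each of the $m^2$ pairs $r,r'\le m$ in turn, apply Eq.~(\ref{rect}) to the laws of $\sigma^{(r)}$ and $\tau^{(r')}$, each conditioned on its previous restrictions. We end with an event for $x$ and an event for $y$, each of probability at least $e^{-\kappa m^2}$. For any values $x,x'$ and $y,y'$ in these events,
\begin{equation}\label{soft}
|(x-x')^TM(y-y')|\le6\kappa+8\|M\|2^{-m}\le18\kappa .
\end{equation}
The second term bounds the pairs of digits with $\max(r,r')>m$, and we used $\kappa\ge\ln2$.

\textit{Determinants.} Let $U$ and $W$ be sign matrices with $k$ columns, and let $G=U^TMW$. Put $\gamma^2=2k\ln(4N)$. For $\xi$ uniform in $[-1,1]^k$, Hoeffding's inequality shows that each entry of $U\xi$ exceeds $\gamma$ in absolute value with probability at most $1/(2N)$. Thus $x=U\xi/\gamma$ has all its entries in $[-1,1]$ on a set of volume at least $2^{k-1}$. The same is true of $y=W\zeta/\gamma$.

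Apply Eq.~(\ref{soft}) with $\xi$ and $\zeta$ uniform on these two sets. We obtain $\Omega,\Omega'\subset\mathbb R^k$, each of volume at least $2^{k-1}e^{-\kappa m^2}$, on which
\[
|(\xi-\xi')^TG(\zeta-\zeta')|\le18\kappa\gamma^2 .
\]
So $G(\Omega'-\Omega')$ lies in $18\kappa\gamma^2\mathcal K^\circ$, where $\mathcal K$ is the closed convex hull of $\Omega-\Omega$ and $\mathcal K^\circ$ is its polar.

The Blaschke--Santal\'o inequality \cite{Sc} states that $\mathrm{vol}\,\mathcal K\,\mathrm{vol}\,\mathcal K^\circ$, for a symmetric convex body, is at most the squared volume of the unit ball. The latter is at most $(2\pi e/k)^k$. Therefore $|\det G|\,\mathrm{vol}\,\Omega\,\mathrm{vol}\,\Omega'\le(36\pi e\kappa\gamma^2/k)^k$, which gives
\begin{equation}\label{det}
|\det G|\le4e^{2\kappa m^2}(\theta/e)^k,\qquad\theta\equiv18\pi e^2\kappa\ln(4N).
\end{equation}

\textit{Elimination.} We now subtract rank-one terms greedily, as in cross approximation \cite{B}. Start with $R_0=M$. As long as $p_j\equiv\|R_{j-1}\|>\theta$, choose sign vectors $\sigma^j,\tau^j$ attaining this norm and put
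\[
R_j=R_{j-1}-\frac{(R_{j-1}\tau^j)(R_{j-1}^T\sigma^j)^T}{p_j}.
\]
After $k$ steps, let $U$ and $W$ have columns $\sigma^j$ and $\tau^j$. The recursion performs Gaussian elimination on $G=U^TMW$ with pivots $p_j$, so $\det G=p_1\cdots p_k$. Equation~(\ref{det}) becomes
\begin{equation}\label{piv}
\sum_{j\le k}\ln(ep_j/\theta)\le2\kappa m^2+\ln4 .
\end{equation}
Every term exceeds one, so the process stops, with $\|R_k\|\le\theta$.

Divide the steps into consecutive runs. A run that starts with pivot $p$ continues as long as the pivots are at least $p/2$. The starting pivots decrease by more than a factor two and lie between $\theta>2$ and $\|M\|$, so there are at most $m$ runs.

Let $\Delta$ be the sum of the matrices subtracted in a run of length $\ell$. It has rank at most $\ell$. It is also the difference of two residuals of norm at most $p$, so $\|\Delta\|\le2p$. Using Eq.~(\ref{cut}), $p\le2p_j$ within the run, and $\ell\ln_+(\theta/\ell)\le\theta/e$, we get
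\[
\omega(\Delta)\le\ell+\ell\ln\frac{4p}{\theta}+\ell\ln_+\frac\theta\ell
\le4\sum_{j\in\text{run}}\ln\frac{ep_j}{\theta}+\frac\theta e .
\]
Summing over the runs and $R_k$ with Eqs.~(\ref{sub}), (\ref{cut}) and (\ref{piv}),
\[
\omega(M)\le2\theta+4(2\kappa m^2+\ln4)+m\theta/e=O\big(\kappa\,m\,(m+\ln N)\big).
\]
This completes the proof of Theorem 2.

The two theorems together turn the existence of a crude representation into an accurate algorithm. Suppose that the couplings are polynomially bounded and that every cut of $\mathsf T$ admits some representation (\ref{rep}). Then the algorithm, with all $X_A$ empty and no knowledge of these representations, achieves Eq.~(\ref{main}) in time
\begin{equation}
(2\chi K)^{O(\ln^2N)}\,\mathrm{poly}(1/\epsilon).
\end{equation}

\section{Strong, weak and long-range interactions}\label{s:ex}

Consider first a spanning tree as in Ref.~\cite{R}. There, $X_{j\to i}$ is the set of spins in the cavity tree behind $j$ that have a loopy interaction with a spin outside it, and $Y_{max}=\max_i|\cup_jX_{j\to i}|$. Root the spanning tree, and at each spin $i$ merge $\{i\}$ with the subtrees of its children one at a time. For each resulting set $A$, let $X_A$ consist of $i$ and the sets $X_{j\to i}$ of the merged children. Then $M_A^0=0$ and $w\le Y_{max}+1$.

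Given instead a tree decomposition of width $t$, assign each spin to one bag containing it. At each bag, merge its own spins and the sets coming from its children one at a time, and take $X_A$ to be the bag. Every interaction leaving $A$ has an end in the bag, so $w\le t+1$, as for matching width \cite{V}. Thus the exponent of Theorem 1 never exceeds those of the exact methods by more than a constant factor.

Subadditivity allows much more. Let $J=J'+J''+J'''$, where the graph of $J'$ has a given tree decomposition of width $t$, the matrix $J''$ has rank $k$, and $J'''$ has cut norm at most $g$ across each cut of the resulting tree. Equations~(\ref{sub}) and (\ref{cut}) give
\begin{equation}\label{mix}
w\le t+1+k+k\ln_+\frac{2\|J''\|}{k}+2g .
\end{equation}
The time is polynomial if $t,g=O(\ln N)$, $k=O(1)$ and $\|J''\|\le\mathrm{poly}(N)$. The couplings $J'$ and the fields are unrestricted, and the splitting between $J''$ and $J'''$ need not be known. Such models generally have treewidth $N-1$ and an extensive number of large eigenvalues, so neither Ref.~\cite{LS} nor Ref.~\cite{KLR} covers them.

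A special case is a chain with $|J_{ij}|\le\beta|i-j|^{-\alpha}$ and fixed $\beta$, where we add the spins from left to right. Then $g\le\beta\sum_{r\le N}r^{1-\alpha}$, and the time is polynomial for all $\alpha\ge2$. For Ising chains this improves the quasipolynomial time of Ref.~\cite{AKKK}, and includes the marginal exponent $\alpha=2$. (For chains, a randomized scheme can also be derived from the self-reducibility method of Ref.~\cite{SJ}.)

Finally, take the lattice $\{0,\dots,L-1\}^d$ with $N=L^d$, arbitrary fields, arbitrary nearest-neighbor couplings, and an additional long-range term. Constants may now depend on $d$, $\alpha$ and $\beta$. Add the spins in lexicographic order. For a leaf take $X_A=A$. For the initial segment ending at $z$, let $X_A$ be the layer $x_1=z_1$, which has $L^{d-1}$ spins. Shift the coordinates so that $z_1=0$. Then $M_A^0$ contains only the long-range couplings between $x_1<0$ and $y_1>0$.

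We split these couplings as in the fast multipole method \cite{GR}. For $t=1,2,4,\dots$, tile space by the cubes $tn+[0,t)^d$, $n\in\mathbb Z^d$. Call two cubes separated if their indices differ by at least two in some coordinate. Assign each pair $(x,y)$ to the largest $t$ at which its cubes are separated; this $t$ exists and is less than $L$. The parent cubes are then not separated, so both touch the plane $x_1=0$. Hence scale $t$ contributes $O((L/t)^{d-1})$ blocks. Each block couples at most $t^d$ spins to at most $t^d$ spins, at distances at least $t$.

Suppose first that the long-range term is $\beta q_xq_y|x-y|^{-\alpha}$, with $|q_x|\le1$ and any $\alpha>0$. In a block, divide the first cube into $O(1)$ pieces, each within $t/2$ of its center $c$. The multipole expansion is
\[
|x-y|^{-\alpha}=\sum_{n\ge0}C_n^{(\alpha/2)}(\cos\vartheta)\,\frac{|x-c|^n}{|y-c|^{n+\alpha}},
\]
where $C_n^{(\alpha/2)}$ is a Gegenbauer polynomial and $\vartheta$ is the angle at $c$. The $n$th term is a polynomial of degree $n$ in $x$, bounded by $\binom{n+\alpha-1}{n}2^{-n}$. Truncation at degree $O(\ln2t)$ gives a matrix of rank $O(\ln^d2t)$ and cut norm $O(t^{2d})$, with a remainder of cut norm at most $\beta$. Each block thus has $\omega=O(\ln^{d+1}2t)$, and
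\begin{equation}
w=O\Big(L^{d-1}\sum_tt^{1-d}\ln^{d+1}2t\Big)=
\begin{cases}O(N^{1-1/d}),&d\ge2,\\ O(\ln^3N),&d=1.\end{cases}
\end{equation}
In particular, the three-dimensional Coulomb glass can be solved to accuracy $\epsilon$ in time $e^{O(N^{2/3})}\mathrm{poly}(1/\epsilon)$ at every fixed temperature. The exponent is of the same order as that of the transfer matrix for nearest neighbors alone. The exact mapping of Ref.~\cite{R} costs $2^{\Theta(N)}$ for this model.

Suppose next that the long-range term is $\beta\xi_{xy}|x-y|^{-\alpha}$, with independent random signs or standard Gaussians $\xi_{xy}$ and $\alpha>d/2$. The sum $M_t$ of the blocks at scale $t$ has $O(L^{d-1}t)$ nonzero rows and columns. For fixed $\sigma,\tau$, the variable $\sigma^TM_t\tau$ is sub-Gaussian with variance parameter $v_t=O(L^{d-1}t^{d+1-2\alpha})$. A union bound over configurations, layers and scales shows that, with probability at least $1-1/N$, all these matrices satisfy $\|M_t\|^2=O(v_t(L^{d-1}t+\ln N))$. Summing with Eqs.~(\ref{sub}) and (\ref{cut}) gives
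\begin{equation}
w=O\Big(\ln N+L^{d-1}\sum_tt^{d/2+1-\alpha}\Big).
\end{equation}
This is $o(N)$ for every $\alpha>d/2$, that is, whenever the variances of the couplings are summable. For the one-dimensional spin glass of Ref.~\cite{KAS}, the time is polynomial when $\alpha\ge3/2$.

\section{Conclusion}

We have shown that all the loopy interactions of an Ising model can be passed along a tree in compressed form, with upper and lower bounds on the free energy that are as close as desired. The cost is governed by a single width, which accounts for the strength, the signs and the rank of the couplings as well as for their graph. Up to a squared logarithm in the exponent, no nonnegative representation on the same tree is smaller.

The tree is part of the input, and finding one of nearly minimal width remains open. The lower bound concerns representations that are accurate at every configuration. It does not restrict algorithms that use high temperature or ferromagnetic signs \cite{JS,KLR}, which can succeed when $w$ is large. We have not optimized the constants or tested the algorithm numerically. It would be interesting to remove the logarithms from Eq.~(\ref{opt}) for bounded couplings, and to extend it to messages of either sign.

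\end{document}
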